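\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathbb I}
\newcommand{\T}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sfv}{\mathsf v}
\newcommand{\sfn}{\mathsf n}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfC}{\mathsf C}
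\newcommand{\sfD}{\mathsf D}
\newcommand{\sfB}{\mathsf B}

\begin{document}

\title[Expanding viscous gases without symmetry]{Expanding viscous gases in a physical vacuum without symmetry: global existence and an inviscid limit uniform in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the vacuum free boundary problem for the three-dimensional isentropic Navier--Stokes equations with viscosities proportional to $\rho^\gamma$, $\gamma>1$. Hu, Xin and Yuan constructed global solutions near expanding affine solutions in spherical symmetry, and justified the inviscid limit on bounded time intervals. For smooth data, we remove the symmetry assumption from both the perturbation and the affine solution. We also prove that the inviscid limit holds uniformly on $[0,\infty)$ at the optimal rate, which is linear in the viscosities.

Both results follow from a stability theorem for general linearly expanding flows. It holds for viscosities proportional to $\rho^\delta$ whenever $(\delta-1)/(\gamma-1)$ is a positive integer. For every other $\delta$, generic smooth data have no smooth solution. The proof combines an energy estimate for the linearized problem, a commutator estimate based on orthogonal polynomials, and a Nash--Moser iteration.
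\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider a bounded body $\Omega(t)\subset\R^3$ of isentropic viscous gas with vacuum outside it. Its density $\rho$ and velocity $u$ satisfy
\begin{equation}\label{CNS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\qquad \rho>0&\text{in }\Omega(t),\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla(A\rho^\gamma)=\dv\big(\rho^\delta\T(\nabla u)\big)&\text{in }\Omega(t),\\
\rho=0,\qquad \big(A\rho^\gamma\Id-\rho^\delta\T(\nabla u)\big)n=0,\qquad \mathcal V=u\cdot n&\text{on }\partial\Omega(t),\\
(\rho,u,\Omega)=(\rho_0,u_0,\Omega_0)&\text{at }t=0.
\end{cases}
\end{equation}
Here $A>0$, $\gamma>1$ and $\delta>0$ are constants, $n$ is the outer unit normal, and $\mathcal V$ is the normal speed of the boundary. Writing $G^\circ$ for the trace-free symmetric part of a matrix $G$, we set
\[
\T(G)=2\mu G^\circ+\zeta(\tr G)\Id,\qquad \mu\ge0,\quad \zeta\ge0 .
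\]
The constants $\mu$ and $\zeta$ are the shear and bulk coefficients. In the notation of \cite{HXY}, $\mu=\bar\mu$ and $3\zeta=2\bar\mu+3\bar\lambda$. The case $\mu=\zeta=0$ is the Euler system. We assume that $\rho_0^{\gamma-1}$ is smooth on $\overline{\Omega_0}$ and satisfies the \emph{physical vacuum condition} $\partial_n\rho_0^{\gamma-1}<0$ on $\partial\Omega_0$.

\subsection{Previous work}
\subsubsection{Inviscid flows}
Local well-posedness in a physical vacuum is due to Coutand and Shkoller \cite{CS} and to Jang and Masmoudi \cite{JM}. Ifrim and Tataru \cite{IT} developed an Eulerian theory at low regularity. Sideris \cite{Sid} studied the affine motions. Had\v zi\'c and Jang \cite{HJ} proved their stability for $\gamma\le5/3$. Shkoller and Sideris \cite{SS} treated all $\gamma>1$, for motions whose volume grows like $t^3$. Parmeshwar, Had\v zi\'c and Jang \cite{PHJ} obtained global solutions with small density and velocity close to $x$. That expansion can prevent singularities was known earlier, for the Cauchy problem, from Serre \cite{Serre} and Grassin \cite{Gra}.

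\subsubsection{Flows with degenerate viscosities}
Density-dependent viscosities near vacuum were studied by Liu, Xin and Yang \cite{LXY}. Xin and Zhu \cite{XZ} constructed global expanding solutions of the Cauchy problem for $\delta>1$. For the free boundary problem, Li, Wang and Xin \cite{LWX} proved local well-posedness for a two-dimensional shallow water model. Chen, Zhang and Zhu \cite{CZZ} proved global well-posedness for $\delta=1$ and large radial data. Cao \cite{Cao} proved the radial stability of expanding viscous stars.

The work closest to ours is that of Hu, Xin and Yuan \cite{HXY}. For $\delta=\gamma$ they prove that small \emph{spherically symmetric} perturbations of a spherically symmetric affine solution exist globally, with bounds independent of the viscosities. They also prove convergence to the Euler flow on each interval $[0,T]$, with an error $C_T(\mu+\zeta)$. We know of no earlier existence theorem for \eqref{CNS} in three dimensions with $\delta=\gamma$, nonzero viscosity and no symmetry, even locally in time.

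\subsection{Affine solutions and motivations}
Let $B\subset\R^3$ be the unit ball, and put
\[
w(y)=1-|y|^2,\qquad m=\frac1{\gamma-1},\qquad p=3(\gamma-1),\qquad k=\frac{\delta-1}{\gamma-1}.
\]
Suppose $\delta=\gamma$, that is, $k=1$. Consider the motion $x=M(t)y$, $y\in B$, with density $\bar\varrho\,w^m/\det M$, where $\bar\varrho>0$ is a constant. It solves \eqref{CNS} exactly when
\begin{equation}\label{ode}
M''=c_0(\det M)^{1-\gamma}\big(A\Id-\T(M'M^{-1})\big)M^{-T},\qquad (M,M')(0)=(M_0,M_1),
\end{equation}
where $c_0=2(m+1)\bar\varrho^{\gamma-1}$ and $\det M_0>0$. The solutions considered in \cite{HXY} are those with $M=\alpha(t)\Id$.

The inviscid theory suggests two questions. Are these motions, including the rotating and anisotropic ones, stable under general perturbations? Does the inviscid limit hold on the whole time axis? The methods of \cite{HJ,SS} use the transport of vorticity to control the flow map, and viscosity destroys this transport law. Radial flows have no vorticity, so the difficulty does not arise in \cite{HXY}. We answer both questions affirmatively by a method that needs no vorticity estimate.

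\section{Main results}
\subsection{Lagrangian reformulation and the perturbation}
Assume that $\overline{\Omega_0}=X_0(\bar B)$ for a smooth orientation-preserving embedding $X_0$, and let $X_1=u_0\circ X_0$. The flow map $X(t,y)$ starting from $X_0$ determines the density by
\[
\rho(t,X(t,y))=\frac{w^m\varrho(y)}{\det\partial X(t,y)}.
\]
Here $\partial$ denotes derivatives in $y$. Our assumption on $\rho_0$ says precisely that $\varrho$ is smooth and positive on $\bar B$. With $r=\rho^{\gamma-1}$ and $\T=\T(\nabla_xu)$, problem \eqref{CNS} becomes
\begin{equation}\label{Lag}
\begin{gathered}
X_{tt}=\mathcal F(X):=-A(m+1)\nabla_xr+r^k\dv_x\T+(m+k)r^{k-1}\,\T\nabla_xr,\\
(X,X_t)(0)=(X_0,X_1).
\end{gathered}
\end{equation}
We call $(X_0,X_1,\varrho)$ the \emph{data}, and always take them in $C^\infty(\bar B)$.

Let $I$ denote either a compact interval $[0,T]$ or $[0,\infty)$. A \emph{smooth solution} is a map $X\in C^2(I;C^\infty(\bar B))$ that solves \eqref{Lag} and is an embedding at each time. For such a map the boundary conditions in \eqref{CNS} hold automatically, and the physical vacuum condition persists. Define
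\[
\|X\|_{\cX^j}=\|X(0)\|_{C^j}+\|X_t(0)\|_{C^j}+\sup_{t\in I}(1+t)^{1+p}\|X_{tt}(t)\|_{C^j}.
\]
This norm controls $\|X_t\|_{C^j}+(1+t)^{-1}\|X\|_{C^j}$ uniformly on $I$.

\begin{definition}
A map $X\in C^2(I;C^\infty(\bar B))$ is \emph{$K$-expanding} if all the norms $\|X\|_{\cX^j}$ are finite, $\det\partial X>0$, and
\[
|X(t,y)-X(t,y')|\ge K^{-1}(1+t)|y-y'|\qquad(t\in I,\ y,y'\in\bar B).
\]
It is \emph{expanding} if this holds for some $K$.
\end{definition}

Every smooth solution on a compact interval is expanding. For an expanding solution on $[0,\infty)$, the velocity $X_t$ converges in $C^\infty(\bar B)$, at the rate $t^{-p}$, to an embedding $u_\infty$. Moreover, $\Omega(t)/t$ tends to $u_\infty(B)$, and $\rho\circ X$ is comparable to $(1+t)^{-3}w^m$.

\subsection{Main theorems}
Throughout, $d=\lceil m\rceil+40$ and $N_0=8d$. The distance of the data from affine data is measured by
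\[
\epsilon_N=\|X_0-M_0y\|_{C^N}+\|X_1-M_1y\|_{C^N}+\|\varrho-\bar\varrho\|_{C^N}.
\]

\begin{theorem}[Global existence]\label{thm-global}
Let $\delta=\gamma>1$, and fix $A,\bar\varrho,M_0,M_1$. Let $\mathcal P\subset[0,\infty)^2$ be compact. Assume that for each $(\mu,\zeta)\in\mathcal P$ the solution $M=M^{\mu,\zeta}$ of \eqref{ode} satisfies
\begin{itemize}
\item[(H1)] $\liminf_{t\to\infty}t^{-3}\det M(t)>0$;
\item[(H2)] either $\mu>0$, or $\zeta\tr(M'M^{-1})<A$ for all $t\ge0$.
\end{itemize}
Then there is $\bar\epsilon>0$ such that, if $\epsilon_{5N_0}\le\bar\epsilon$ and $(\mu,\zeta)\in\mathcal P$, problem \eqref{Lag} has a unique smooth solution $X=X^{\mu,\zeta}$ on $[0,\infty)$. It is expanding, and
\begin{equation}\label{est-global}
\|X-My\|_{\cX^j}\le C_j\epsilon_{5j}\qquad\text{whenever }j\ge N_0\text{ and }\epsilon_{5j}\le1 .
\end{equation}
The constants $\bar\epsilon$ and $C_j$ are independent of $(\mu,\zeta)\in\mathcal P$ and of the data.
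\end{theorem}

\begin{remark}
By Lemma \ref{lem-ode}, (H1) holds automatically if $\gamma\le5/3$, and also if $M_0$ and $M_1$ are multiples of $\Id$. It is the hypothesis used for the Euler equations in \cite{SS}. The assumptions on $\alpha$ in \cite{HXY} imply the second alternative in (H2), so all the affine solutions treated there are covered. The gas may also contract initially, and the perturbation may change its mass.
\end{remark}

\begin{theorem}[Inviscid limit]\label{thm-inviscid}
\textup{(i)} Let $k$ be a positive integer, and let $X^0$ be any expanding solution of the Euler equations on $I$. If $\mu+\zeta$ is small enough, problem \eqref{Lag} with the same data has a unique smooth solution $X^{\mu,\zeta}$ on $I$. It is expanding, and
\begin{equation}\label{est-inviscid}
\|X^{\mu,\zeta}-X^0\|_{\cX^j}\le C_j(\mu+\zeta)\qquad\text{for all }j.
\end{equation}
If $I=[0,\infty)$ and the Euler velocity satisfies $(\nabla_xu^0)^\circ\not\equiv0$, the rate is attained at infinity: for some $c>0$ and all small $\mu+\zeta$,
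\begin{equation}\label{est-lower}
\|u_\infty^{\mu,\zeta}-u^0_\infty\|_{C^0}\ge c(\mu+\zeta).
\end{equation}

\textup{(ii)} In Theorem \ref{thm-global}, suppose that $(0,0)\in\mathcal P$. Then for all $(\mu,\zeta)\in\mathcal P$ and all $j\ge N_0$ with $\epsilon_{25j}\le1$,
\begin{equation}\label{est-product}
\big\|(X^{\mu,\zeta}-M^{\mu,\zeta}y)-(X^{0,0}-M^{0,0}y)\big\|_{\cX^j}\le C_j(\mu+\zeta)\,\epsilon_{25j}.
\end{equation}
\end{theorem}

Estimate \eqref{est-product} is the counterpart, on the whole time axis, of the convergence estimate in \cite{HXY}.

Both theorems come from the following statement about approximate solutions. The \emph{defect} of a map $\bar X$ is
\[
\cD_j(\bar X)=\sup_{t\in I}(1+t)^{1+p}\|\bar X_{tt}-\mathcal F(\bar X)\|_{C^j}.
\]
We write $\bar u$ for the Eulerian velocity of $\bar X$.

\begin{theorem}[Stability of expanding flows]\label{thm-stab}
Let $\gamma>1$, let $k$ be a positive integer, and let $K\ge2$. There is $\epsilon_*=\epsilon_*(\gamma,k,K)>0$ with the following property. Let $\bar X$ be $K$-expanding on $I$, and suppose that
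\[
\|\bar X\|_{\cX^{5N_0}}+\|\varrho\|_{C^{5N_0}}\le K,\qquad\varrho\ge K^{-1},\qquad 0<A\le K,\qquad 0\le\mu,\zeta\le KA .
\]
Suppose also that one of the following holds:
\begin{equation}\label{CK}
\text{\textup{(a)} }k\ge2;\qquad\text{\textup{(b)} }\zeta\le K\mu;\qquad\text{\textup{(c)} }\zeta\dv_x\bar u\le(1-K^{-1})A\ \text{ on }I\times\partial B.
\end{equation}
If $\cD_{3N_0}(\bar X)\le\epsilon_*$, then \eqref{Lag} has a unique smooth solution $X$ on $I$ with the initial position and velocity of $\bar X$. It is $2K$-expanding, and
\begin{equation}\label{est-stab}
\|X-\bar X\|_{\cX^j}\le C_j\cD_{3j}(\bar X)\qquad(j\ge N_0).
\end{equation}
Here $C_j$ depends only on $\gamma,k,K,j$ and an upper bound for $\|\bar X\|_{\cX^{5j}}+\|\varrho\|_{C^{5j}}$.
\end{theorem}

We say that \emph{condition \textup{(C)}} holds if \eqref{CK} holds for some $K$. Equivalently, $k\ge2$, or $\mu>0$, or $\sup_{I\times\partial B}\zeta\dv_x\bar u<A$.

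\begin{corollary}\label{cor}
Let $k$ be a positive integer.

\textup{(i) (Openness.)} Let $\bar X$ be an expanding solution on $I$ that satisfies \textup{(C)}. Change its data and its coefficients $(A,\mu,\zeta)$, and let $\Delta_N$ be the total size of the change, with the data measured in $C^N$. If $\Delta_{5N_0}$ is small, the new problem has an expanding solution $X$ on $I$. Moreover, $\|X-\bar X\|_{\cX^j}\le C_j\Delta_{5j}$ whenever $j\ge N_0$ and $\Delta_{5j}\le1$.

\textup{(ii) (Dilute gases.)} Suppose that the free flow $X_0+tX_1$ is expanding on $[0,\infty)$ and satisfies \textup{(C)}. Then the data $(X_0,X_1,\epsilon\varrho)$ have a global expanding solution for all small $\epsilon>0$.

\textup{(iii) (Local well-posedness.)} Any data that satisfy \textup{(C)} at $t=0$ have a unique smooth solution for a short time.
\end{corollary}

The free flow in (ii) is expanding whenever $(u_0(x)-u_0(x'))\cdot(x-x')\ge c|x-x'|^2$ for some $c>0$. Thus, in contrast to \cite{PHJ}, the velocity need not be close to a linear field.

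Neither the restriction on $\delta$ nor condition (C) can be dropped.

\begin{proposition}\label{prop-sharp}
\textup{(i)} Suppose that $k$ is not a positive integer and that $\T(\nabla u_0)n\ne0$ at some point of $\partial\Omega_0$. Then \eqref{Lag} has no smooth solution on any interval. If $(\mu,\zeta)\neq(0,0)$, such data form an open dense set.

\textup{(ii)} Let $\delta=\gamma$ and $\mu=0$. Let $\bar X=\alpha(t)y$ be an affine solution with $3\zeta\alpha'(0)>A\alpha(0)$. Then there are no $T,N,C$ such that all data $(X_0,\alpha'(0)y,\bar\varrho)$ with $X_0$ sufficiently close to $\alpha(0)y$ in $C^N$ have a smooth solution on $[0,T]$ satisfying
\[
\|X-\bar X\|_{\cX^1}\le C\|X_0-\alpha(0)y\|_{C^N}.
\]
\end{proposition}

\begin{remark}
Our estimates lose derivatives, and we have not tried to minimize $N_0$. The estimates of \cite{HXY} require far fewer derivatives and lose none, so their theorem remains stronger for radial data of limited smoothness. Proposition \ref{prop-sharp}(i) leaves open other exponents $\delta$ for less regular solutions, or for data obeying boundary compatibility conditions as in \cite{LWX,CZZ}. We do not treat affine motions that violate (H1).
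\end{remark}

\subsection{Strategy and main ideas}
\subsubsection{Avoiding the vorticity}
We estimate only the linearized equation, written in the good unknowns of Alinhac \cite{Ali}. These are the Eulerian variations of $\rho^{\gamma-1}$ and $u$. For the Euler equations they give the linearized energy of Ifrim and Tataru \cite{IT}. The variation of the flow map is recovered by integrating in time. This loses derivatives but requires no curl estimate. The loss is repaired by a Nash--Moser iteration. Such iterations have been applied to free boundaries by Lindblad \cite{Lin}, and to a physical vacuum by Makino \cite{Mak} and Zhong \cite{Zho}.

\subsubsection{Degenerate viscosities}
Varying the factor $\rho^\delta$ produces a term as strong as the pressure gradient. Its shear part is absorbed by the dissipation through a Korn--Hardy inequality. Its bulk part either is absorbed in the same way or is added to the pressure. In the latter case (c) is a Rayleigh--Taylor sign condition, and Proposition \ref{prop-sharp}(ii) is an instability of the kind found by Ebin \cite{Ebin} for liquids.

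\subsubsection{Higher derivatives}
We measure regularity by the decay of expansions in polynomials orthogonal for the weights $w^a$. An operator with polynomial coefficients couples only nearby degrees. This gives one commutator estimate that handles the pressure and the viscosity together, with no distinction between normal and tangential derivatives.

\subsubsection{Inviscid limit}
All errors in the linear estimate are integrable in time, with bounds independent of the viscosities. An expanding Euler flow is an approximate viscous flow with defect $O(\mu+\zeta)$, so the inviscid limit is a case of Theorem \ref{thm-stab}.

\subsection{Structure of the paper}
Section \ref{sec-prelim} contains the function spaces, the Korn--Hardy inequality and the analysis of \eqref{ode}. Sections \ref{sec-basic} and \ref{sec-high} treat the linearized problem. All the results stated above are proved in Section \ref{sec-proofs}.

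\section{Preliminaries}\label{sec-prelim}
\subsection{Inequalities}
For $a>-1$ let $L^2_a=L^2(B,w^ady)$. Let $\Pi^a_n$ be the orthogonal projection onto the polynomials of degree at most $n$ that are orthogonal in $L^2_a$ to all polynomials of lower degree. For integers $N\ge0$ put
\[
\Lambda_a=\sum_{n\ge0}(1+n)\Pi_n^a,\qquad\|f\|_{N,a}=\|\Lambda_a^Nf\|_{L^2_a},\qquad\|f\|_N=\|f\|_{N,-1/2}.
\]
Vector and matrix functions are treated componentwise. The next lemma collects standard facts; see \cite{DX,Fig} for background.

\begin{lemma}\label{lem-scales}
A function belongs to $C^\infty(\bar B)$ if and only if $\|f\|_{N,a}<\infty$ for all $N$. For such functions,
\begin{gather}
\|\partial f\|_{0,a+1}\le C\|f\|_{1,a},\label{grad}\\
\|f\|_{C^j}\le C\|f\|_{2j+4},\qquad\|f\|_N\le C\|f\|_{C^N},\qquad\|\partial f\|_N\le C\|f\|_{N+6},\label{emb}\\
\|f\|_{N,a}\le C\|f\|_{N+4},\qquad\|f\|_N\le C\|f\|_{N+\lceil m\rceil+4,m}.\label{equiv}
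\end{gather}
If $\Phi$ is smooth, then, with $C'$ depending on $\Phi$, $N$ and $\|f\|_{L^\infty}$,
\begin{equation}\label{moser}
\|fg\|_N\le C\big(\|f\|_N\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_N\big),\qquad\|\Phi(y,f)\|_N\le C'(1+\|f\|_N).
\end{equation}
\end{lemma}

\begin{proof}
The operator
\[
\mathcal L_af=-w^{-a}\partial_i\big(w^a(\delta_{ij}-y_iy_j)\partial_jf\big)=-\Delta f+y_iy_j\partial_i\partial_jf+(2a+4)y\cdot\partial f
\]
is symmetric in $L^2_a$ on $C^\infty(\bar B)$ and does not raise degrees. It therefore acts on the range of $\Pi_n^a$ as multiplication by $n(n+2a+3)$. Since it preserves $C^\infty(\bar B)$, smooth functions have finite norms. Since $w|\partial f|^2\le|\partial f|^2-(y\cdot\partial f)^2$, we also obtain \eqref{grad}.

For a polynomial $g$ of degree at most $n$,
\begin{equation}\label{markov}
\|\partial g\|_{L^\infty}\le C(1+n)^2\|g\|_{L^\infty},\qquad\|g\|_{L^\infty}\le C(1+n)^{3+\max(a,0)}\|g\|_{0,a}.
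\end{equation}
The first bound is Markov's inequality, applied at each point on three chords of length at least one with uniformly independent directions. It implies that $|g|\ge\frac12\|g\|_{L^\infty}$ on a ball of radius $c(1+n)^{-2}$ on which $w\ge c(1+n)^{-2}$. This gives the second bound. Apply \eqref{markov} to each term of the orthogonal expansion of $f$, and sum by the Cauchy--Schwarz inequality. We obtain the converse characterization of smoothness, \eqref{equiv}, and the first and third parts of \eqref{emb}.

Finally, $w^{-1/2}dy$ and $-\mathcal L_{-1/2}$ are the volume element and the Laplacian of a hemisphere of $\mathbb S^3\subset\R^4$ in the coordinates $y$, and $1+\mathcal L_{-1/2}=\Lambda_{-1/2}^2$. So $\|f\|_N$ is equivalent to the $H^N(\mathbb S^3)$ norm of $(y,y_4)\mapsto f(y)$. This gives the second part of \eqref{emb}, and \eqref{moser} is the classical pair of Moser estimates \cite[Chapter 13, \S3]{Tay}.
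\end{proof}

The definition of the norms shows that $S_\lambda=\sum_{1+n\le\lambda}\Pi_n^{-1/2}$, $\lambda\ge1$, satisfies
\begin{equation}\label{smooth}
\|S_\lambda f\|_{N+j}\le\lambda^j\|f\|_N,\qquad\|(1-S_\lambda)f\|_N\le\lambda^{-j}\|f\|_{N+j},
\end{equation}
and that
\begin{equation}\label{interp}
\|f\|_j\le\|f\|_0^{1-j/N}\|f\|_N^{j/N}\qquad(0\le j\le N).
\end{equation}

The following inequality is a variant of the weighted trace-free Korn inequalities in \cite{LG}. We prove it by an integral representation of the type used by Reshetnyak \cite{Res}.

\begin{lemma}[Korn--Hardy inequality]\label{lem-korn}
Let $a>0$. Let $Y$ be a smooth map on $\bar B$ with $\|Y\|_{C^2}\le L$ and $|Y(y)-Y(y')|\ge|y-y'|/L$, and let $\nabla$ be the gradient in the variable $z=Y(y)$. Then every smooth vector field $v$ satisfies
\[
\|v\|_{0,a-1}\le C(a,L)\big(\|(\nabla v)^\circ\|_{0,a+1}+\|v\|_{0,a}\big).
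\]
\end{lemma}

\begin{proof}
The symmetric part $E=(\nabla v)^\circ+\vartheta\Id$ of $\nabla v$ satisfies
\begin{gather*}
\nabla_j\nabla_lv_i=\nabla_jE_{il}+\nabla_lE_{ij}-\nabla_iE_{jl},\\
\Delta E_{ij}+\nabla_i\nabla_jE_{ll}=\nabla_i\nabla_lE_{jl}+\nabla_j\nabla_lE_{il}.
\end{gather*}
The second identity expresses $\nabla_i\nabla_j\vartheta+\delta_{ij}\Delta\vartheta$ through second derivatives of $(\nabla v)^\circ$. Taking the trace gives the same for $\Delta\vartheta$, and hence for $\nabla^2\vartheta$. By the first identity, every third derivative of $v$ is a constant-coefficient combination of second derivatives of $(\nabla v)^\circ$.

Regard $v$ and $w$ as functions on $\mathcal O=Y(B)$. It suffices to estimate $v$ in a strip along $\partial\mathcal O$. Such a strip is covered by finitely many sets $\mathcal O'$ with the following property. There are a cube $\mathcal Q\subset\R^3$ and $s_0>0$ such that, for $z\in\mathcal O'$ and $h\in\mathcal Q$, the segment $\{z+sh:0\le s\le s_0\}$ lies in $\mathcal O$ and $h\cdot\nabla w$ is comparable to $1$ on it. The number of sets and all the constants depend only on $L$.

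Choose $\varphi\in C_c^\infty(\mathcal Q)$ with integral one and with vanishing moments of orders one and two. Put $v_s(z)=\int v(z+sh)\varphi(h)\,dh$. The moments of $\dv(h\varphi)$ of order at most two vanish. Hence $\dv(h\varphi)=\sum_{|\alpha|=3}\partial^\alpha\varphi_\alpha$ with $\varphi_\alpha\in C_c^\infty(\mathcal Q)$, and
\[
\partial_sv_s(z)=-\frac1s\int v(z+sh)\dv(h\varphi)\,dh=s^2\sum_{|\alpha|=3}\int(\nabla^\alpha v)(z+sh)\varphi_\alpha(h)\,dh .
\]
Let $g=|(\nabla v)^\circ|$. The first paragraph and two integrations by parts give $|\partial_sv_s(z)|\le C\int_{\mathcal Q}g(z+sh)\,dh$. Since $v_{s_0}$ involves only points where $w\ge c$,
\[
|v(z)|\le C\|v\|_{0,a}+C\int_{\mathcal Q}\int_0^{s_0}g(z+sh)\,ds\,dh .
\]
The first term is harmless because $w^{a-1}$ is integrable. For the second, the Cauchy--Schwarz inequality gives
\[
w(z)^{a-1}\Big(\int_0^{s_0}g(z+sh)\,ds\Big)^2\le Cw(z)^{a/2-1}\int_0^{s_0}(w^{1+a/2}g^2)(z+sh)\,ds .
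\]
Integrate over $\mathcal O'$ and substitute $z'=z+sh$. The integral of $w(z'-sh)^{a/2-1}$ over the admissible $s$ is at most $Cw(z')^{a/2}$. The result is therefore at most $C\|g\|_{0,a+1}^2$, uniformly in $h$.
\end{proof}

\subsection{Properties of the affine solutions}
The inviscid case of the next lemma is due to Sideris \cite{Sid}, and the isotropic case is in \cite{HXY}.

\begin{lemma}\label{lem-ode}
Every solution of \eqref{ode} exists for all $t\ge0$. If \textup{(H1)} holds, then $My$ is expanding on $[0,\infty)$ and $M'M^{-1}=O(t^{-1})$. Condition \textup{(H1)} holds if $\gamma\le5/3$, and also if $M_0$ and $M_1$ are multiples of $\Id$.
\end{lemma}

\begin{proof}
Put $L=M'M^{-1}$, $\ell=1+t$ and $\Theta=c_0(\det M)^{1-\gamma}$. Then
\[
\frac d{dt}\Big(\frac12|M'|^2+Am\Theta\Big)=-\Theta\,\T(L):L\le0 .
\]
So $M'$ is bounded and $\det M$ is bounded below, which gives global existence. Under (H1) we obtain $|M^{-1}|+|L|\le C\ell^{-1}$, and then $|M''|\le C\ell^{-1-p}$. This is the second assertion.

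For $\mathcal I=\frac12|\ell M'-M|^2+Am\ell^2\Theta$, the equation gives
\[
\mathcal I'=\ell\Theta\big\{(2m-3)A-2\mu\ell|L^\circ|^2-\zeta\tr L\,(\ell\tr L-3)\big\}
\le\Big(\frac{\max(2-p,0)}{\ell}+\frac{9\zeta}{4Am\ell^2}\Big)\mathcal I .
\]
If $\gamma\le5/3$, then $p\le2$ and $\mathcal I\le C\ell^{2-p}$. Thus $\Theta\le C\ell^{-p}$, which is (H1).

If $\gamma>5/3$, then $\mathcal I$ is bounded. Hence $\det M\to\infty$ and $(M/\ell)'=O(\ell^{-2})$. It follows that $M=\ell M_\infty+O(1)$ with $M_\infty\ne0$. For isotropic data $M$ remains a positive multiple of $\Id$, so $\det M_\infty>0$.
\end{proof}

\section{Basic energy}\label{sec-basic}

In this section and the next we assume the hypotheses of Theorem \ref{thm-stab}, except for the smallness of the defect. Constants $C$ depend only on $\gamma,k,K$, and constants $C_N$ may also depend on $N$. In particular they do not depend on $I$, $A$, $\mu$ or $\zeta$.

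\subsection{The rescaled equation}
Set
\[
\ell=1+t=e^\tau,\qquad Y=X/\ell,\qquad U=X_t,\qquad V=U-Y,\qquad\phi=\ell^{1+p}X_{tt}.
\]
Then
\begin{equation}\label{YU}
Y_\tau=V=U-Y,\qquad U_\tau=\ell^{-p}\phi,\qquad(Y,U)|_{\tau=0}=(X_0,X_1),
\end{equation}
where $X_0,X_1$ are the initial values of $\bar X$. We take $\phi$ as the unknown. It ranges over the space $\mathcal E$ of continuous maps from $I$ to $C^\infty(\bar B;\R^3)$ for which all the norms $[\phi]_N=\sup_I\|\phi\|_N$ are finite. Let $\bar\phi$ correspond to $\bar X$, and put
\[
\sfn_N=\sfn_N(\phi)=1+[\phi]_N+\|X_0\|_N+\|X_1\|_N+\|\varrho\|_N,\qquad\beta=\tfrac12\min(1,p).
\]
Since $V_\tau+V=\ell^{-p}\phi$, integration of \eqref{YU} gives
\begin{equation}\label{decay}
[Y]_N+[U]_N+[\ell^\beta V]_N\le C\sfn_N .
\end{equation}

We work in the convex set
\[
\cU=\{\phi\in\mathcal E:[\phi-\bar\phi]_{3d}\le r_0\}.
\]
The radius $r_0=r_0(\gamma,k,K)\le1$ is chosen so small that every $\phi\in\cU$ gives a $2K$-expanding map. In case (c) we also require that $\zeta\dv_xu\le(1-\frac3{4K})A$ on $I\times\partial B$. On $\cU$ we have $\sfn_{3d}\le C$.

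From now on $\nabla$ and $\dv$ refer to the variable $z=Y(\tau,y)$, while $\partial_\tau$ is taken at fixed $y$. Put
\begin{gather*}
q=\Big(\frac{\varrho}{\det\partial Y}\Big)^{1/m},\qquad R=wq=\ell^pr,\qquad\theta=\ell^{-1-(k-1)p},\\
\mu'=\mu/A,\qquad\zeta'=\zeta/A,\qquad\mathbb S=\T/A,\qquad\Sigma=\mathbb S(\nabla U).
\end{gather*}
Thus $R^mdz=w^m\varrho\,dy$ and $R_\tau=-\frac1mR\dv V$. Equation \eqref{Lag} is equivalent to $\cG(\phi)=0$, where
\begin{equation}\label{G}
\begin{aligned}
\cG(\phi)&=\phi+A\cN=\ell^{1+p}\big(X_{tt}-\mathcal F(X)\big),\\
\cN&=(m+1)\nabla R-\theta\big\{R^k\dv\Sigma+(m+k)R^{k-1}\Sigma\nabla R\big\}.
\end{aligned}
\end{equation}
The expression in braces equals $R^{-m}\dv(R^{m+k}\Sigma)$.

Because $k$ is a positive integer, $\cN$ is a smooth function of $y$, of the bounded parameters $\theta,\mu',\zeta'$, and of the derivatives of $Y,U,\varrho$ of order at most two. By \eqref{emb}, \eqref{moser} and \eqref{decay}, for $\phi\in\cU$ and $\psi\in\mathcal E$,
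\begin{equation}\label{tame}
\begin{aligned}
{[\cG(\phi)]_N}&\le C_N\sfn_{N+d},\\
[\cG'(\phi)\psi]_N&\le C_N\big([\psi]_{N+d}+\sfn_{N+d}[\psi]_d\big),\\
[\cG''(\phi)(\psi,\psi)]_N&\le C_N\big([\psi]_{N+d}+\sfn_{N+d}[\psi]_d\big)[\psi]_d .
\end{aligned}
\end{equation}

\subsection{The linearized system}
We first split the stress. In cases (a) and (b) of \eqref{CK} let $\chi=0$. Otherwise $k=1$ and (c) holds. Then
\[
\theta\zeta'\dv U=A^{-1}\zeta\dv_xu\le1-\frac1{2K}
\]
on a strip $\{w\le w_0\}$, where $w_0$ depends only on $\gamma,K$. In this case let $\chi(y)\in[0,1]$ be smooth, supported in the strip, and equal to $1$ on $\{w\le w_0/2\}$. Define
\[
Q=(m+1)(1-\chi\theta\zeta'\dv U),\qquad\Sigma_\flat=\Sigma-\chi\zeta'(\dv U)\Id .
\]
In all cases
\begin{equation}\label{split}
Q\ge\frac1{2K},\qquad\text{and}\qquad|\Sigma_\flat|\le C(\mu'+w)\ \text{ if }k=1 .
\end{equation}

Fix $\phi\in\cU$. A variation $\psi$ of $\phi$ produces variations $\eta$ of $Y$ and $\upsilon$ of $U$, determined by $\eta_\tau=\upsilon-\eta$ and $\upsilon_\tau=\ell^{-p}\psi$ with zero initial values. For any quantity $F$ with variation $\dot F$, put $F^\natural=\dot F-\eta\cdot\nabla F$. The good unknowns are
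\[
s=R^\natural=-\tfrac1mR\dv\eta-\eta\cdot\nabla R,\qquad v=U^\natural=V^\natural=\upsilon-\eta\cdot\nabla U .
\]

\begin{lemma}\label{lem-lin}
If $\cG'(\phi)\psi=f$, then $(s,v,\eta)$ vanishes at $\tau=0$ and solves
\begin{equation}\label{lin}
\begin{aligned}
&s_\tau+\tfrac1mR^{1-m}\dv(R^mv)+\tfrac1ms\dv V=0,\\
&v_\tau+v+v\cdot\nabla V+A\ell^{-p}\cN^\natural=\ell^{-p}\big(f-\eta\cdot\nabla\cG(\phi)\big),\\
&\eta_\tau=v+\eta\cdot\nabla V,
\end{aligned}
\end{equation}
where
\begin{equation}\label{Nnat}
\begin{aligned}
\cN^\natural=Q\nabla s-\theta\big\{&R^{-m}\dv\big(R^{m+k}\mathbb S(\nabla v)\big)\\
&+(m+k)\Sigma_\flat\nabla(R^{k-1}s)+kR^{k-1}s\dv\Sigma\big\}.
\end{aligned}
\end{equation}
Conversely, let $(s,v,\eta)$ be $C^1$ in time with values in $C^\infty(\bar B)$, vanish initially, and solve \eqref{lin}--\eqref{Nnat}. Then $\psi=\ell^p\partial_\tau(v+\eta\cdot\nabla U)$ solves $\cG'(\phi)\psi=f$ and produces this triple.
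\end{lemma}

\begin{proof}
The third equation is $\eta_\tau=\upsilon-\eta$, because $\nabla Y=\Id$. The operation $\natural$ obeys the product and chain rules. The identities
\[
(\nabla_iF)^{\textstyle\cdot}=\nabla_i\dot F-\nabla_i\eta\cdot\nabla F,\qquad(\nabla_iF)_\tau=\nabla_iF_\tau-\nabla_iV\cdot\nabla F
\]
give
\[
(\nabla F)^\natural=\nabla F^\natural,\qquad(F^\natural)_\tau=(F_\tau)^\natural-v\cdot\nabla F .
\]
Taking $F=R$ yields the first equation. Taking $F=U$, and using $\phi^\natural=f-\eta\cdot\nabla\cG(\phi)-A\cN^\natural$, yields the second. Formula \eqref{Nnat} follows from \eqref{G} after writing $R^{k-1}\nabla R=k^{-1}\nabla R^k$ and moving the part $\Sigma-\Sigma_\flat$ into $Q$.

For the converse, put $\upsilon=v+\eta\cdot\nabla U$. The third equation shows that $(\eta,\upsilon)$ is the variation produced by $\psi$. The function $R^\natural$ solves the first equation, which for given $v$ is a linear ordinary differential equation in $\tau$. Thus $R^\natural=s$. The second equation then says that $\cG'(\phi)\psi=f$.
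\end{proof}

We now put \eqref{lin} in symmetric form. Let
\[
\omega=A^{1/2}\ell^{-p/2},\qquad\sigma=(m\varrho Q/q)^{1/2},\qquad\sfs=\ell^\beta\omega\sigma s,\qquad\sfv=\ell^\beta\sqrt\varrho\,v,\qquad W=(\sfs,\sfv,\eta).
\]
On such triples let $\Lambda=(\Lambda_{m-1},\Lambda_m,\Lambda_m)$. Let $\cH^0=L^2_{m-1}\times L^2_m\times L^2_m$, and set
\[
\langle W,W'\rangle_{\cH^N}=\langle\Lambda^NW,\Lambda^NW'\rangle_{\cH^0}.
\]
Write $\hat s=\sfs/\sigma$, $\hat v=\sfv/\sqrt\varrho$, and $\mathbb S^{1/2}(G)=\sqrt{2\mu'}\,G^\circ+\sqrt{\zeta'/3}\,(\tr G)\Id$. Define three first-order operators with smooth coefficients:
\begin{align*}
\sfP\sfs&=\sqrt\varrho\,\nabla(Q\hat s)&&\text{from }L^2_{m-1}\text{ to }L^2_m,\\
\sfC\sfs&=(m+k)\sqrt\varrho\,\Sigma_\flat\nabla(R^{k-1}\hat s)&&\text{from }L^2_{m-1}\text{ to }L^2_m,\\
\sfD\sfv&=\sqrt\varrho\,q^{k/2}\,\mathbb S^{1/2}(\nabla\hat v)&&\text{from }L^2_m\text{ to }L^2_{m+k}.
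\end{align*}
A star denotes the formal adjoint for these weights. Integrate by parts in $z$, using $R^mdz=w^m\varrho\,dy$. There are no boundary terms because $m>0$, and we find
\[
\sfP^*\sfv=-\frac\sigma mR^{1-m}\dv(R^m\hat v),\qquad\sfD^*\sfD\sfv=-\sqrt\varrho\,R^{-m}\dv\big(R^{m+k}\mathbb S(\nabla\hat v)\big).
\]
Hence \eqref{lin} is equivalent to
\begin{equation}\label{sys}
W_\tau=\cA W+\big(0,\ \ell^{\beta-p}\sqrt\varrho\,f,\ 0\big),
\end{equation}
where
\[
\cA W=\begin{pmatrix}\omega\sfP^*\sfv-(\frac p2-\beta)\sfs\\[2pt]
-\omega\sfP\sfs+\omega\theta\,\sfC\sfs-\omega^2\theta\,\sfD^*\sfD\sfv-(1-\beta)\sfv\\[2pt]0\end{pmatrix}+\sfB W
\]
and $\sfB$ is the multiplication operator
\[
\sfB W=\begin{pmatrix}(\sigma_\tau/\sigma-\frac1m\dv V)\sfs\\[2pt]
\omega\sqrt\varrho\,(\nabla Q+k\theta R^{k-1}\dv\Sigma)\hat s-\sfv\cdot\nabla V-\ell^{\beta-p}\sqrt\varrho\,\eta\cdot\nabla\cG(\phi)\\[2pt]
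\ell^{-\beta}\hat v+\eta\cdot\nabla V\end{pmatrix}.
\]

Note that $2\sigma_\tau/\sigma=Q_\tau/Q+\frac1m\dv V$. Here $Q_\tau=0$ unless $k=1$, in which case
\[
Q_\tau=-(m+1)\chi\zeta'\theta\big(\ell^{-p}\dv\phi-\nabla_iV_j\nabla_jU_i-\dv U\big).
\]
So every coefficient of $\sfB$ contains a factor $\partial V$ or one of the factors
\begin{equation}\label{factors}
\omega,\quad\theta,\quad\ell^{\beta-p},\quad\ell^{-\beta},\qquad\text{all of which are at most }C\ell^{-\beta}.
\end{equation}
No coefficient of $\sfP,\sfC,\sfD,\sfB$ involves more than three derivatives of $Y,U,\varrho,\phi$. By \eqref{emb}, \eqref{moser}, \eqref{decay} and \eqref{split}, each coefficient $b$ of $\sfP$, $\sfC$, $\sfD$ or $\ell^\beta\sfB$, written in the variables $y$, satisfies
\begin{equation}\label{coef}
[b]_N\le C_N\sfn_{N+18}.
\end{equation}

\subsection{The energy inequality}
\begin{proposition}\label{prop-basic}
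For $\phi\in\cU$, every time in $I$, and every triple $W$ in $C^\infty(\bar B)$,
\[
\langle\cA W,W\rangle_{\cH^0}+\tfrac12\omega^2\theta\|\sfD\sfv\|_{0,m+k}^2\le C\ell^{-\beta}\|W\|_{\cH^0}^2 .
\]
\end{proposition}

\begin{proof}
The terms containing $\sfP$ and $\sfP^*$ cancel. The terms with $\frac p2-\beta$ and $1-\beta$ are nonpositive. The contribution of $\sfB$ is at most $C\ell^{-\beta}\|W\|_{\cH^0}^2$ by \eqref{coef}. The viscous term contributes $-\omega^2\theta\|\sfD\sfv\|^2_{0,m+k}$, where
\[
\|\sfD\sfv\|_{0,m+k}^2=\int R^{m+k}\big(2\mu'|(\nabla\hat v)^\circ|^2+\zeta'(\dv\hat v)^2\big)\,dz .
\]

It remains to estimate $\sfC$. Integration by parts gives
\[
\langle\sfC\sfs,\sfv\rangle_{L^2_m}=-(m+k)\int\hat s\,\Big\{R^{m+k-1}\big(\Sigma_\flat:\nabla\hat v+\hat v\cdot\dv\Sigma_\flat\big)+mR^{m+k-2}\,\hat v\cdot\Sigma_\flat\nabla R\Big\}dz .
\]
We have
\[
|\Sigma_\flat:\nabla\hat v|\le C\big(\mu'|(\nabla\hat v)^\circ|+\zeta'|\dv\hat v|\big)\le C|\mathbb S^{1/2}(\nabla\hat v)|
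\]
and $w^{m+k-1}\le w^{(m-1)/2}w^{(m+k)/2}$. The first two terms are therefore bounded by
\begin{equation}\label{cross}
C\|\sfs\|_{0,m-1}\big(\|\sfD\sfv\|_{0,m+k}+\|\sfv\|_{0,m}\big).
\end{equation}
If $k\ge2$, the last term has the same bound, because $w^{m+k-2}\le w^{(m-1)/2}w^{m/2}$. If $k=1$, then by \eqref{split} it is at most
\[
C\|\sfs\|_{0,m-1}\big(\mu'\|\hat v\|_{0,m-1}+\|\hat v\|_{0,m}\big).
\]
Lemma \ref{lem-korn} with $a=m$, together with $\mu'\le\sqrt{K\mu'}$, bounds this by \eqref{cross} as well. Thus
\[
\omega\theta\,|\langle\sfC\sfs,\sfv\rangle_{L^2_m}|\le\tfrac12\omega^2\theta\|\sfD\sfv\|_{0,m+k}^2+C\theta\|W\|_{\cH^0}^2,
\]
and the proposition follows from \eqref{factors}.
\end{proof}

\section{Higher-order energy estimates}\label{sec-high}
\subsection{Estimates on commutators}
Let $a>-1$ and $a'=a+n_0$, where $n_0\ge0$ is an integer. Consider an operator
\[
\mathsf Tf=b_i\partial_if+b_0f\qquad\text{from }L^2_a\text{ to }L^2_{a'}
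\]
with smooth matrix coefficients $b=(b_0,\dots,b_3)$. If $n_0=0$, we assume that $b_1=b_2=b_3=0$. In a commutator, $\Lambda$ always carries the index of the space on which it acts.

\begin{lemma}\label{lem-comm}
For $N\ge1$ and smooth $f,g$,
\begin{align*}
\|[\Lambda^N,\mathsf T]f\|_{0,a'}&\le C\big(\|b\|_6\|f\|_{N,a}+\|b\|_{N+6}\|f\|_{0,a}\big),\\
\|[\Lambda^N,\mathsf T^*]g\|_{0,a}&\le C\big(\|b\|_6\|g\|_{N,a'}+\|b\|_{N+6}\|g\|_{0,a'}\big),
\end{align*}
where $C$ depends only on $N,a,n_0$.
\end{lemma}

\begin{proof}
Write $\mathsf T=\sum_j\mathsf T_j$, where $\mathsf T_j$ has the coefficients $b^{(j)}=\Pi_j^{-1/2}b$. Put $e_j=\|b^{(j)}\|_{L^\infty}$. The operator $\mathsf T_j$ raises the degree of a polynomial by at most $j$. Its adjoint
\[
\mathsf T_j^*g=-w^{-a}\partial_i\big(w^{a'}(b_i^{(j)})^Tg\big)+w^{n_0}(b^{(j)}_0)^Tg
\]
also maps polynomials to polynomials, and raises the degree by at most $j+2n_0$. By orthogonality,
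\[
\Pi^{a'}_{n'}\mathsf T_j\Pi_n^a=0\qquad\text{unless }|n-n'|\le j+2n_0 .
\]
By \eqref{grad}, each such block has norm at most $Ce_j(1+n)$.

The corresponding block of $[\Lambda^N,\mathsf T_j]$ is obtained by multiplying by $(1+n')^N-(1+n)^N$. Its norm is therefore at most
\[
Ce_j(1+j)\big\{(1+\min(n,n'))^N+(1+j)^N\big\}.
\]
For a fixed value of $n'-n$, the blocks have mutually orthogonal domains and mutually orthogonal ranges. There are at most $C(1+j)$ such values. Consequently
\[
\|[\Lambda^N,\mathsf T_j]f\|_{0,a'}\le Ce_j\big\{(1+j)^2\|f\|_{N,a}+(1+j)^{N+2}\|f\|_{0,a}\big\}.
\]
By \eqref{markov} and the Cauchy--Schwarz inequality, $\sum_j(1+j)^{N+2}e_j\le C\|b\|_{N+6}$ for every $N\ge0$. Summing over $j$ proves the first estimate. The blocks of $[\Lambda^N,\mathsf T_j^*]$ are, up to sign, the adjoints of those above. Our bound on them is symmetric in $n$ and $n'$, so the second estimate follows in the same way.
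\end{proof}

\subsection{Proof of the higher-order estimates}
\begin{proposition}\label{prop-high}
For $\phi\in\cU$, $N\ge1$ and every smooth triple $W$,
\begin{equation}\label{high}
\langle\cA W,W\rangle_{\cH^N}\le C_N\ell^{-\beta}\mathcal R^2,\qquad\mathcal R=\|W\|_{\cH^N}+\sfn_{N+24}\|W\|_{\cH^1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $W_N=\Lambda^NW=(\sfs_N,\sfv_N,\eta_N)$, which is again smooth. Then
\[
\langle\cA W,W\rangle_{\cH^N}=\langle\cA W_N,W_N\rangle_{\cH^0}+\langle[\Lambda^N,\cA]W,W_N\rangle_{\cH^0}.
\]
By Proposition \ref{prop-basic}, the first term is at most
\[
-\tfrac12\omega^2\theta\|\sfD\sfv_N\|^2_{0,m+k}+C\ell^{-\beta}\mathcal R^2 .
\]
Lemma \ref{lem-comm} applies to $\sfP$, $\sfP^*$, $\sfC$ and each entry of $\sfB$. By \eqref{factors} and \eqref{coef}, their contribution to the second term is at most $C_N\ell^{-\beta}\mathcal R^2$.

For the viscous term we write
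\[
[\Lambda^N,\sfD^*\sfD]=\sfD^*[\Lambda^N,\sfD]+[\Lambda^N,\sfD^*]\sfD .
\]
Lemma \ref{lem-comm} gives $\|[\Lambda^N,\sfD]\sfv\|_{0,m+k}\le C_N\mathcal R$, and hence
\[
\|\sfD\sfv\|_{N,m+k}\le\|\sfD\sfv_N\|_{0,m+k}+C_N\mathcal R.
\]
Also $\|\sfD\sfv\|_{0,m+k}\le C\|W\|_{\cH^1}$ by \eqref{grad}. Applying the lemma to $\sfD^*$ with $g=\sfD\sfv$, we conclude that
\[
|\langle[\Lambda^N,\sfD^*\sfD]\sfv,\sfv_N\rangle_{L^2_m}|\le C_N\mathcal R\big(\|\sfD\sfv_N\|_{0,m+k}+\mathcal R\big)\le\tfrac12\|\sfD\sfv_N\|_{0,m+k}^2+C_N\mathcal R^2 .
\]
Multiplying by $\omega^2\theta\le C\ell^{-\beta}$ and adding the estimates proves \eqref{high}.
\end{proof}

\begin{proposition}\label{prop-inverse}
For $\phi\in\cU$, the map $\cG'(\phi):\mathcal E\to\mathcal E$ is bijective, and
\begin{equation}\label{inverse}
[\cG'(\phi)^{-1}f]_N\le C_N\big([f]_{N+d}+\sfn_{N+d}[f]_d\big)\qquad(N\ge0).
\end{equation}
\end{proposition}

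\begin{proof}
Injectivity follows from Lemma \ref{lem-lin}, Proposition \ref{prop-basic} and Gr\"onwall's inequality.

For existence, project \eqref{sys} orthogonally in $\cH^0$ onto the triples of polynomials of degree at most $n$. Solve the resulting linear ordinary differential equation with zero initial value, and call the solution $W^n$. The projection commutes with $\Lambda$, so it is orthogonal in every $\cH^N$. Hence \eqref{high} gives
\[
\frac d{d\tau}\|W^n\|_{\cH^N}^2\le C_N\ell^{-\beta}\Big(\|W^n\|_{\cH^N}^2+\sfn_{N+24}^2\|W^n\|_{\cH^1}^2+\|\sqrt\varrho f\|_{N,m}^2\Big).
\]
The factor $\ell^{-\beta}=e^{-\beta\tau}$ is integrable on $[0,\infty)$. Apply Gr\"onwall's inequality first with $N=1$, where $\sfn_{25}\le C$, and then with general $N$. Using \eqref{equiv} and \eqref{moser}, we obtain
\begin{equation}\label{Wbound}
\sup_I\|W^n\|_{\cH^N}\le C_N\big([f]_{N+4}+\sfn_{N+24}[f]_5\big).
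\end{equation}
The equation then bounds $W^n_\tau$ in every $\cH^N$. By the Arzel\`a--Ascoli theorem, a subsequence converges in every $\cH^N$, locally uniformly in time. The limit $W$ is $C^1$ in time, solves \eqref{sys}, and satisfies \eqref{Wbound}. By \eqref{equiv},
\begin{equation}\label{etabound}
[(\eta,\sfv)]_N\le C_N\big([f]_{N+\lceil m\rceil+8}+\sfn_{N+\lceil m\rceil+28}[f]_5\big).
\end{equation}

Lemma \ref{lem-lin} now provides a solution $\psi$, and $\psi=f-A\dot{\cN}$. Here $\dot\cN$ is a linear second-order expression in $\eta$ and $\upsilon=\ell^{-\beta}\sfv/\sqrt\varrho+\eta\cdot\nabla U$. As an expression in $(\eta,\sfv)$, its coefficients involve at most three derivatives of $Y,U,\varrho$. Therefore
\[
[\psi]_N\le C_N\big([f]_N+[(\eta,\sfv)]_{N+12}+\sfn_{N+18}[(\eta,\sfv)]_8\big).
\]
Together with \eqref{etabound}, this gives \eqref{inverse}, since $d=\lceil m\rceil+40$ and $\sfn_d\le C$.
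\end{proof}

\section{Proof of the main theorems}\label{sec-proofs}
\subsection{The existence}
\begin{proof}[Proof of Theorem \ref{thm-stab}]
We use a standard form of the Nash--Moser scheme; compare \cite{SR}. We give the details because the dependence of the constants matters. Write $\bar\sfn_N=\sfn_N(\bar\phi)$. By hypothesis, $\bar\sfn_{25d}\le C$.

\emph{Step 1. The iteration.} Let $\lambda_n=\lambda_0^{(3/2)^n}$, where $\lambda_0\ge2$ will be large. Starting from $\phi_0=\bar\phi$, define
\[
\psi_n=\cG'(\phi_n)^{-1}\cG(\phi_n),\qquad h_n=-S_{\lambda_n}\psi_n,\qquad\phi_{n+1}=\phi_n+h_n .
\]
As long as the iterates lie in $\cU$, \eqref{tame}, \eqref{inverse} and \eqref{smooth} give, for $N\ge2d$,
\begin{equation}\label{it1}
[\psi_n]_0\le C[\cG(\phi_n)]_d,\qquad[\psi_n]_{N-2d}\le C_N\sfn_N(\phi_n),\qquad[h_n]_N\le C_N\lambda_n^{2d}\sfn_N(\phi_n).
\end{equation}
Since $\prod_{i<n}\lambda_i\le\lambda_n^2$, it follows that
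\begin{equation}\label{it2}
\sfn_N(\phi_n)\le C_N^n\lambda_n^{4d}\,\bar\sfn_N\le C_N'\lambda_n^{5d}\,\bar\sfn_N,
\end{equation}
with $C_N'$ independent of $\lambda_0$ and $n$.

We claim that, for suitable $\lambda_0$ and $\epsilon_*$,
\begin{equation}\label{it3}
\phi_n\in\cU\quad\text{and}\quad[\cG(\phi_n)]_d\le\lambda_n^{-10d}\qquad\text{for all }n .
\end{equation}
For $n=0$ this holds if $\epsilon_*$ is small in terms of $\lambda_0$. Suppose that it holds up to $n$. Then $[h_i]_{3d}\le C\lambda_i^{-7d}$ for $i\le n$. So $[\phi_{n+1}-\bar\phi]_{3d}\le r_0/2$ if $\lambda_0$ is large. By Taylor's formula, $\cG(\phi_{n+1})$ equals $\cG'(\phi_n)(1-S_{\lambda_n})\psi_n$ plus a quadratic remainder. By \eqref{tame}, and by \eqref{it1}--\eqref{it2} with $N=25d$,
\begin{align*}
[\cG(\phi_{n+1})]_d&\le C[(1-S_{\lambda_n})\psi_n]_{2d}+C[h_n]_{2d}^2\\
&\le C\lambda_n^{-21d}[\psi_n]_{23d}+C\lambda_n^{4d}[\psi_n]_0^2\le C\lambda_n^{-16d}.
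\end{align*}
For large $\lambda_0$ this is at most $\lambda_n^{-15d}=\lambda_{n+1}^{-10d}$. This proves \eqref{it3}, with $\lambda_0$ and $\epsilon_*$ depending only on $\gamma,k,K$.

For $N\ge d$, \eqref{interp} and \eqref{it1}--\eqref{it3} give
\[
[h_n]_N\le[h_n]_0^{1/2}[h_n]_{2N}^{1/2}\le C_N\lambda_n^{-3d/2}\,\bar\sfn_{2N}^{1/2}.
\]
Thus $\phi_n$ converges in every norm to some $\phi\in\cU$ with $\cG(\phi)=0$. The difference $h=\phi-\bar\phi$ satisfies
\begin{equation}\label{hbound}
[h]_{3d}\le r_0/2,\qquad[h]_N\le C_N\bar\sfn_{2N}^{1/2}\quad(N\ge d).
\end{equation}
The corresponding map $X$ is a $2K$-expanding solution.

\emph{Step 2. The linear dependence on the defect.} Expand $0=\cG(\bar\phi+h)$ at $\bar\phi$ and apply $\cG'(\bar\phi)^{-1}$. By \eqref{tame}, \eqref{inverse} and \eqref{interp},
\begin{equation}\label{lip}
[h]_N\le\tilde C_N\big([\cG(\bar\phi)]_{N+d}+[h]_{N+2d}[h]_d\big)\le\tilde C_N\big([\cG(\bar\phi)]_{N+d}+[h]_{N+3d}[h]_0\big).
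\end{equation}
Here $\tilde C_N$ depends also on a bound for $\bar\sfn_{N+2d}+[h]_{N+2d}$. In particular, $\tilde C_0$ depends only on $\gamma,k,K$. We may therefore assume that $r_0$ was chosen with $\tilde C_0r_0\le\frac12$. The case $N=0$ then gives $[h]_0\le C[\cG(\bar\phi)]_d$.

Insert this and \eqref{hbound} into \eqref{lip}. We find that $[h]_N$ is bounded by a multiple of $[\cG(\bar\phi)]_{N+d}$, with a constant that depends on $\bar\sfn_{2N+6d}$. Take $N=2j+4$. For $j\ge N_0=8d$ we have $N+d\le3j$ and $2N+6d\le5j$. Hence \eqref{emb} gives \eqref{est-stab}.

\emph{Step 3. Uniqueness.} Let $\tilde\phi$ correspond to another smooth solution with the same data. The equation gives $\tilde\phi=\phi$ at $t=0$. Suppose that $\tilde\phi=\phi$ on $[0,t_1]$ and that both are defined beyond $t_1$. By continuity, $[\tilde\phi-\phi]_{3d}\le r_0/2$ on a slightly longer interval, so $\tilde\phi\in\cU$ there. All our estimates hold on this interval with the same constants. The argument for \eqref{lip}, with $(\phi,\tilde\phi)$ in place of $(\bar\phi,\phi)$, gives $[\tilde\phi-\phi]_0\le\frac12[\tilde\phi-\phi]_0$. So the solutions agree beyond $t_1$, and hence wherever both are defined.
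\end{proof}

To estimate defects we use the following consequence of \eqref{G}.

\medskip\noindent
$(\ast)$ \emph{The map $(X,\varrho,A,\mu,\zeta)\mapsto\ell^{1+p}(X_{tt}-\mathcal F(X))$ from $\cX^{j+2}\times C^{j+2}\times\R^3$ to $L^\infty(I;C^j)$ has bounded first and second derivatives on bounded sets where $\varrho$ and $\det\partial(X/\ell)$ are bounded below by a positive constant.}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $X_0,X_1$ be the new initial values. Apply Theorem \ref{thm-stab} to
\[
\bar X+\big(X_0-\bar X(0)\big)+t\big(X_1-\bar X_t(0)\big).
\]
If $\Delta_{5N_0}$ is small, the hypotheses hold with a fixed $K$, because (C) is an open condition. By $(\ast)$, the defect $\cD_{3j}$ is at most $C_j\Delta_{5j}$.

(ii) Replacing $\varrho$ by $\epsilon\varrho$ has the same effect on $\mathcal F$ as replacing $(A,\mu,\zeta)$ by
\[
(\epsilon^{\gamma-1}A,\ \epsilon^{\delta-1}\mu,\ \epsilon^{\delta-1}\zeta).
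\]
Since $\delta\ge\gamma$, the free flow satisfies the hypotheses of Theorem \ref{thm-stab} with one $K$ for all $\epsilon\le1$. Its defect is $O(\epsilon^{\gamma-1})$.

(iii) Let $X_2$ be the value of $\mathcal F$ at $t=0$, which is determined by the data. On $[0,T]$ with $T$ small, the map $X_0+tX_1+\frac12t^2X_2$ satisfies the hypotheses with a fixed $K$. Its defect is $O(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}]
Fix $P_0\in\mathcal P$. By Lemma \ref{lem-ode}, $M^{P_0}y$ is expanding and the divergence of its velocity tends to zero. So (H2) implies (C). Corollary \ref{cor}(i), applied with unchanged data, and uniqueness give
\begin{equation}\label{MP}
\|M^Py-M^{P_0}y\|_{\cX^j}\le C|P-P_0|\qquad\text{for $P$ near $P_0$}.
\end{equation}
This holds for all $j$, since the norms $\cX^j$ are equivalent on maps linear in $y$.

Consequently, for $P$ near $P_0$ and small $\epsilon_{5N_0}$, the maps
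\[
M^Py+(X_0-M_0y)+t(X_1-M_1y)
\]
satisfy the hypotheses of Theorem \ref{thm-stab} with a single $K$. Since $M^Py$ is an exact solution for the viscosities $P$, $(\ast)$ bounds their defects $\cD_{3j}$ by $C_j\epsilon_{5j}$. This gives existence, uniqueness and \eqref{est-global} for $P$ near $P_0$. Finitely many such neighborhoods cover $\mathcal P$.
\end{proof}

\subsection{The inviscid limit}
\begin{proof}[Proof of Theorem \ref{thm-inviscid}]
(i) An Euler flow satisfies (C), because $\zeta=0$. Existence and \eqref{est-inviscid} therefore follow from Corollary \ref{cor}(i), with $\Delta_N=\mu+\zeta$ for every $N$.

For the lower bound we use the energy identity
\[
\frac d{dt}\int_{\Omega(t)}\Big(\frac12\rho|u|^2+Am\rho^\gamma\Big)dx=-\int_{\Omega(t)}\rho^\delta\big(2\mu|(\nabla_xu)^\circ|^2+\zeta(\dv_xu)^2\big)\,dx .
\]
The internal energy of an expanding flow tends to zero, and the two flows have the same initial energy. Hence
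\[
\frac12\int_Bw^m\varrho\,\big(|u^0_\infty|^2-|u_\infty^{\mu,\zeta}|^2\big)\,dy=\int_0^\infty\!\!\int_{\Omega(t)}\rho^\delta\big(2\mu|(\nabla_xu)^\circ|^2+\zeta(\dv_xu)^2\big)\,dx\,dt,
\]
where the right side is evaluated on the viscous flow. For the Euler flow, $(\nabla_xu^0)^\circ\not\equiv0$ by assumption, and $\dv_xu^0\not\equiv0$ because the volume grows. Restrict the integral to a compact time interval on which neither vanishes identically. By \eqref{est-inviscid}, the right side is at least $c(\mu+\zeta)$ for small $\mu+\zeta$. The left side is at most $C\|u^{\mu,\zeta}_\infty-u^0_\infty\|_{C^0}$, which proves \eqref{est-lower}.

(ii) Write $P=(\mu,\zeta)$ and $0=(0,0)$. If $|P|$ is bounded away from zero, \eqref{est-product} follows from \eqref{est-global}. For small $P$ consider
\[
\bar X=X^0+(M^P-M^0)y,
\]
which has the same initial values as $X^P$. By \eqref{est-global} and \eqref{MP}, it is bounded in $\cX^{5j}$ and satisfies the hypotheses of Theorem \ref{thm-stab} with a fixed $K$.

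Let $\Psi(X,\varrho,P)$ denote the map in $(\ast)$, with $A$ fixed. Put
\[
Z=(M^0y,\bar\varrho,0),\qquad Z_1=(X^0-M^0y,\ \varrho-\bar\varrho,\ 0),\qquad Z_2=\big((M^P-M^0)y,\ 0,\ P\big).
\]
The map $\Psi$ vanishes at $Z$, $Z+Z_1$ and $Z+Z_2$, because these are exact solutions. So $\Psi(Z+Z_1+Z_2)$ is a mixed second difference, and $(\ast)$ gives
\[
\cD_{3j}(\bar X)\le C_j\big(\|X^0-M^0y\|_{\cX^{3j+2}}+\epsilon_{3j+2}\big)|P|\le C_j\epsilon_{25j}|P| .
\]
For small $P$, Theorem \ref{thm-stab} applies, and \eqref{est-stab} is \eqref{est-product}.
\end{proof}

\subsection{Necessity of the hypotheses}
\begin{proof}[Proof of Proposition \ref{prop-sharp}]
(i) At $t=0$, equation \eqref{Lag} reads
\[
X_{tt}+A(m+1)\nabla_xr=r^{k-1}\big\{r\dv_x\T+(m+k)\T\nabla_xr\big\}.
\]
For a smooth solution, the left side and the vector in braces are smooth up to the boundary. The vector in braces is nonzero at the given point, because $m+k=m\delta>0$ and $\nabla_xr$ is a nonzero multiple of $n$ there. So $r^{k-1}$ is smooth up to the boundary near that point. Since $r$ vanishes to exactly first order, $k-1$ must be a nonnegative integer, a contradiction.

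The condition on the data is open. If it fails and $(\mu,\zeta)\neq(0,0)$, it is restored by adding to $u_0$ an arbitrarily small suitable linear field.

(ii) Suppose that $T,N,C$ exist. Let $H\neq0$ be a homogeneous harmonic polynomial of degree $l\ge2$, and take $X_0=\alpha(0)y+\epsilon\,\partial H$. Write the solution as $X=\alpha y+\xi$, so that $\|\xi\|_{\cX^1}\le C\epsilon\|\partial H\|_{C^N}$. Put
\[
\mathcal J=\det\partial X,\qquad\Xi=(\bar\varrho/\mathcal J)^{\gamma-1}(A-\zeta\mathcal J_t/\mathcal J),\qquad g(t)=\int_Bw^m\xi\cdot\partial H\,dy.
\]
Test the momentum equation with $\partial H$. Since $\int_Bw^my\cdot\partial H\,dy=0$, we obtain
\[
g''=\int_Bw^{m+1}\,\Xi\,(\partial X)^{-1}:\partial^2H\,dy .
\]
Now $(\partial X)^{-1}=\alpha^{-1}\Id-\alpha^{-2}\partial\xi+O(\epsilon^2)$ and $\Id:\partial^2H=0$. By \eqref{ode}, $\Xi=\alpha\alpha''/(2m+2)+O(\epsilon)$. Finally, integration by parts and $y_i\partial_i\partial_jH=(l-1)\partial_jH$ give
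\[
\int_Bw^{m+1}\partial\xi:\partial^2H\,dy=2(m+1)(l-1)g.
\]
Therefore
\[
g''=-(l-1)\frac{\alpha''}\alpha\,g+O(\epsilon^2),\qquad g(0)=\epsilon\|\partial H\|_{0,m}^2,\qquad g'(0)=0,
\]
where the error may depend on $H$.

The hypothesis says that $\alpha''(0)<0$. So $-\alpha''/\alpha\ge c^2>0$ on some interval $[0,t_0]\subset[0,T]$, with $c$ and $t_0$ independent of $l$. Dividing by $\epsilon$ and letting $\epsilon\to0$, we obtain
\[
\cosh\big(c\sqrt{l-1}\,t_0\big)\,\|\partial H\|_{0,m}^2\le\liminf_{\epsilon\to0}\frac{g(t_0)}\epsilon\le C'\|\partial H\|_{C^N}\|\partial H\|_{0,m},
\]
with $C'$ independent of $H$. By \eqref{markov}, the right side is at most $C''l^{2N+3+m}\|\partial H\|_{0,m}^2$. This is impossible for large $l$.
\end{proof}

\end{document}
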